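\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Nw}{\mathcal N}

\begin{document}
\title[A short proof of the defect thresholds]
{A Short Proof of the Sharp Defect Thresholds for Radial Elliptic
Equations and Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Deng and Zhang on
the least logarithmic decay rate that a double-bounded coefficient must
have for a subcritical Lane--Emden equation to admit a positive radial
entire solution. Sharpness follows by applying the Newton potential once
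and using dominated convergence. Nonattainment and the fixed-ratio gap
follow together from the Pohozaev identity and Tonelli's theorem. The same
two steps prove the threshold theorem for weighted systems. They also
determine the exact order of the scalar gap, which had been left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

For subcritical $p$, the solvability of
\begin{equation}\label{eq:main}
-\Delta U=c(|x|)U^p,\qquad U>0\quad\hbox{in }\mathbb R^n,
\end{equation}
is sensitive to the coefficient. There is no solution when $c$ is a positive
constant~\cite{GS}, and generalized Pohozaev identities rule out radial
solutions when $c$ does not decrease too quickly~\cite{KNY}. On the other
hand, Lei and Li~\cite{LeiLi} showed that for $p>n/(n-2)$ a solution exists
for some \emph{double-bounded} $c$, that is, some $c$ lying between two
positive constants. Deng and Zhang~\cite{DZ} recently located the border
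between these two regimes. Our purpose is to give a short proof of their
theorem.

We keep the notation of~\cite{DZ}. For the scalar equation, let
\begin{equation}\label{eq:range}
n\ge3,\quad N=n-2,\quad \frac nN<p<\frac{n+2}N,\quad
d_*=2-\frac{N(p-1)}2.
\end{equation}
The defect and the ratio of a positive radial function are
\[
D(c)=\sup_{r>0}\left[-\frac{rc'(r)}{c(r)}\right]_+,\qquad
\mathcal R(c)=\frac{\sup c}{\inf c}.
\]
Call $c\in C^1((0,\infty))$ \emph{admissible} if it is double bounded and
$rc'/c$ is bounded. The class $\mathcal A_{n,p}$ is formed by the radial
pairs $(c,U)\in C^1(\mathbb R^n)\times C^2(\mathbb R^n)$ that solve
\eqref{eq:main} with $c$ admissible. The main result is
\cite[Theorem~1.1]{DZ}, here with an explicit gap.

\begin{theorem}\label{thm:scalar}
Assume \eqref{eq:range} and put $\kappa=n-d_*$. Then
\[
\inf_{(c,U)\in\mathcal A_{n,p}}D(c)=d_*.
\]
If $(c,U)\in\mathcal A_{n,p}$ and $\mathcal R(c)\le M<\infty$, then
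\begin{equation}\label{eq:gap}
D(c)\ge d_*+\frac\kappa4\,(2M)^{-\kappa/(2d_*)}.
\end{equation}
In particular, no pair attains the infimum, and
$\mathcal R(c_j)\to\infty$ along every minimizing sequence.
\end{theorem}

The proof in~\cite{DZ}, which is the only earlier one we know, has three
parts. Pohozaev monotonicity gives $D(c)>d_*$. Sharpness is obtained by
prescribing a curve in the Emden--Fowler phase plane, recovering the pair
from it, and estimating the defect along the transitions between a critical
arc and two explicit tails. The gap then comes from a normalization, an
upper bound for the energy and a lower bound for $U$ near zero.

We use two observations instead. Let $V$ be the explicit solution of
$-\Delta V=r^{-d_*}V^p$. Replace $r^{-d_*}$ by
$k=(r^2+\delta)^{-d_*/2}+\delta$ and solve the \emph{linear} equation
$-\Delta U=kV^p$. Then $U$ solves \eqref{eq:main} with $c=k(V/U)^p$.
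Since $V^p$ is integrable, dominated convergence shows that $U/V\to1$ and
$r(U/V)'\to0$ uniformly on the whole half-line as $\delta\to0$. This
proves sharpness without any gluing. For the lower bound, note that
$r^dc$ at least doubles on every logarithmic interval of length
$d^{-1}\log(2M)$. Integrating this fact over all such intervals bounds the
Pohozaev integral below by a multiple of the energy. The energy cancels,
and strictness and the gap are obtained at once.

The flux bounds, the Pohozaev identity and the monotone function $r^dc$
are used as in~\cite{DZ}, and are derived again below. The device of
inserting an explicit profile into a potential and absorbing the quotient
into the coefficient occurs in Lei and Li~\cite[Section~2]{LeiLi}, where
the quotient is shown to be double bounded. The additional point here is
that its logarithmic derivative can be made uniformly small.

Let $D_{\mathrm{crit}}(n,p;M)$ be the infimum of $D(c)$ over the pairs in
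$\mathcal A_{n,p}$ with $\mathcal R(c)\le M$. A more careful choice of $k$
shows that the exponent in \eqref{eq:gap} is optimal.

\begin{theorem}\label{thm:rate}
Under \eqref{eq:range}, there are $C,M_0>0$, depending only on $n,p$, with
\[
C^{-1}M^{-\kappa/(2d_*)}\le D_{\mathrm{crit}}(n,p;M)-d_*
\le CM^{-\kappa/(2d_*)}\qquad(M\ge M_0).
\]
\end{theorem}

This order was left open in~\cite{DZ}. For $n=3$ and $p=4$, the bounds
there place the exponent between $9/4$ and $13/2$; its value is $5/2$.
Theorem~\ref{thm:rate} is not needed for Theorem~\ref{thm:scalar}.

Both observations carry over to the system
\begin{equation}\label{eq:system}
-\Delta u=r^\alpha a_0(r)v^p,\qquad
-\Delta v=r^\beta b_0(r)u^q\qquad(r>0),
\end{equation}
in the range
\begin{equation}\label{eq:sysrange}
\begin{gathered}
n\ge3,\quad p,q>0,\quad pq>1,\quad A=2+\alpha>0,\quad B=2+\beta>0,\\
s=\frac{A+pB}{pq-1}<N,\qquad t=\frac{B+qA}{pq-1}<N,\\
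\gamma_0=\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}-N>0.
\end{gathered}
\end{equation}
Denote by $\mathcal B$ the set of quadruples $(a_0,b_0,u,v)$ satisfying
\eqref{eq:system}, where $a_0,b_0$ are admissible and
$u,v\in C(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$ are positive and
radial. Put
\[
\mathcal D(a_0,b_0)=\frac{D(a_0)}{p+1}+\frac{D(b_0)}{q+1},\qquad
\mathcal R(a_0,b_0)=\max\{\mathcal R(a_0),\mathcal R(b_0)\}.
\]
Nonexistence for $\mathcal D<\gamma_0$ is contained in the Liouville
theorem of Hu, Long and Zou~\cite{HLZ}, which does not assume symmetry.
The sharp radial statement is \cite[Theorem~1.3]{DZ}, and we again obtain
it with an explicit gap.

\begin{theorem}\label{thm:system}
Assume \eqref{eq:sysrange}. Then $\inf_{\mathcal B}\mathcal D=\gamma_0$.
Every quadruple in $\mathcal B$ with $\mathcal R(a_0,b_0)\le M<\infty$
satisfies
\begin{equation}\label{eq:sysgap}
\mathcal D(a_0,b_0)\ge\gamma_0+\frac N4\,(2M)^{-1/2-N/\gamma_0}.
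\end{equation}
In particular, no quadruple attains the infimum, and the ratio tends to
infinity along every minimizing sequence.
\end{theorem}

The scalar proofs are self-contained. For systems the critical profile is
not explicit, and, like~\cite{DZ}, we take it from Bidaut-V\'eron and
Giacomini~\cite{BG}. We need only its existence and the decay rate of one
component. The stable-manifold estimates and the case-by-case gluing in
\cite[Section~4.2]{DZ} are replaced by two Newton potentials. The results
of~\cite{DZ} on concentration and BV relaxation are separate from the
threshold theorems and are not treated here.

Section~\ref{sec:scalar} proves Theorem~\ref{thm:scalar} in its first two
subsections and Theorem~\ref{thm:rate} in the third.
Section~\ref{sec:system} proves Theorem~\ref{thm:system}.

\section{The sharp threshold for the scalar equation}\label{sec:scalar}

We begin with the lower bound and then construct a minimizing family.
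Radial functions are also regarded as functions of $\tau=\log r$, and
$\dot f=df/d\tau=rf'$. An integral without limits is taken over $\mathbb R$
with respect to $d\tau$. In this section \eqref{eq:range} holds, so that
\[
0<d_*<1,\qquad 1<a:=2-d_*<2,\qquad \kappa=N+a=\frac{N(p+1)}2.
\]

We use one standard fact. Let $u\ge0$ be radial and continuous at zero, and
let $-\Delta u=f\ge0$ for $r>0$, with $f$ continuous there and integrable
near the origin of $\mathbb R^n$. Then
\begin{equation}\label{eq:flux}
0\le r^{-N}\int_0^rf(\xi)\xi^{n-1}\,d\xi=-\dot u\le Nu.
\end{equation}
The equality is the integrated equation; a nonzero constant of integration
would make $u$ unbounded at zero. Since $-r^{n-1}u'$ is nondecreasing,
\[
u(r)\ge-\int_r^\infty u'(\xi)\,d\xi
\ge-r^{n-1}u'(r)\int_r^\infty\xi^{1-n}\,d\xi=-\frac{\dot u}N.
\]

\subsection{The obstruction and the gap}

The ratio bound enters only through the following elementary inequality of
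Hardy type.

\begin{lemma}\label{lem:average}
Let $c$ be admissible, with $\mathcal R(c)\le M$ and $D(c)\le d$ for some
$d>0$, and put $F=r^dc$. If $G\in C^1$ is positive and
$|\dot G|\le\Lambda G$ with $\Lambda>0$, then
\[
\int\dot FG\ge\frac\Lambda4\,(2M)^{-\Lambda/(2d)}\int FG.
\]
\end{lemma}
\begin{proof}
Define $L$ by $e^{2dL}=2M$. The defect bound gives $\dot F\ge0$, and the
ratio bound gives $F(\tau+L)\ge2F(\tau-L)$. Hence
\[
F(\tau)\le F(\tau+L)\le2\int_{\tau-L}^{\tau+L}\dot F(\eta)\,d\eta.
\]
Multiply by $G(\tau)$ and integrate. By Tonelli's theorem and
$G(\tau)\le e^{\Lambda|\tau-\eta|}G(\eta)$,
\[
\int FG\le2\int_{\mathbb R}\dot F(\eta)
\int_{\eta-L}^{\eta+L}G(\tau)\,d\tau\,d\eta
\le\frac{4e^{\Lambda L}}\Lambda\int\dot FG.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gap}
Inequality \eqref{eq:gap} holds for all $(c,U)\in\mathcal A_{n,p}$ with
$\mathcal R(c)\le M$.
\end{proposition}
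\begin{proof}
By \eqref{eq:flux}, $U$ decreases and $(\inf c)\,r^2U^p/n\le NU$.
Thus $W=r^{N/2}U$ and $K=r^{d_*}c$ satisfy
\[
\ddot W=\frac{N^2}4W-KW^p,\qquad |\dot W|\le\frac N2W,\qquad
KW^{p-1}=r^2cU^{p-1}\le C.
\]
Since $U\le C\min\{1,r^{-2/(p-1)}\}$ and $2/(p-1)>N/2$, the function $W$
decays exponentially as $\tau\to\pm\infty$. Therefore
$0<\int KW^{p+1}<\infty$, and the Pohozaev function
$\frac12\dot W^2-\frac{N^2}8W^2+\frac1{p+1}KW^{p+1}$ tends to zero at both
ends. Its derivative is $\dot KW^{p+1}/(p+1)$, so
\[
\int\dot KW^{p+1}=0.
\]
Put $\varepsilon=(D(c)-d_*)_+$ and apply Lemma~\ref{lem:average} with
\[
d=d_*+\varepsilon,\qquad F=r^\varepsilon K,\qquad
G=r^{-\varepsilon}W^{p+1},\qquad \Lambda=\kappa+\varepsilon.
\]
The identity above says that $\int\dot FG=\varepsilon\int FG$. Also
$\Lambda/d\le\kappa/d_*$, because $\kappa>d_*$. Dividing by $\int FG$ gives
$\varepsilon\ge\frac\kappa4(2M)^{-\kappa/(2d_*)}$. In particular
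$\varepsilon>0$, so $\varepsilon=D(c)-d_*$.
\end{proof}

\subsection{Near-critical pairs}

For $f$ continuous on $(0,\infty)$ with $\int_0^\infty\xi|f|\,d\xi<\infty$,
the radial Newton potential is
\[
\Nw f(r)=\frac1N\int_0^\infty\max\{r,\xi\}^{-N}f(\xi)\xi^{n-1}\,d\xi.
\]
It is the only radial solution of $-\Delta u=f$ on $r>0$ that is continuous
at zero and vanishes at infinity. If $f$ is continuous at zero as well, then
$u'/r$ and $u''$ both tend to $-f(0)/n$, so $\Nw f\in C^2(\mathbb R^n)$.
Write
\[
\|f\|=\int_0^\infty(\xi+\xi^{n-1})|f(\xi)|\,d\xi,\qquad
\omega(r)=\min\{1,r^{-N}\}.
\]

\begin{lemma}\label{lem:quotient}
Let $f$ and $f_*>0$ be continuous on $(0,\infty)$, with finite norms. Then
$Q=\Nw f/\Nw f_*$ satisfies, for all $r>0$,
\begin{equation}\label{eq:quotient}
|Q-1|+|\dot Q|\le(2N+1)\frac{\Nw|f-f_*|}{\Nw f_*}\le C\|f-f_*\|,
\end{equation}
where $C$ depends only on $n$ and $f_*$.
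\end{lemma}
\begin{proof}
Put $h=f-f_*$, so that $Q-1=\Nw h/\Nw f_*$. Applying \eqref{eq:flux} to the
potentials of $h_+$, $h_-$ and $f_*$ gives $|r(\Nw h)'|\le N\Nw|h|$ and
$|r(\Nw f_*)'|\le N\Nw f_*$. The quotient rule yields the first inequality.
For the second, the bounds
\begin{equation}\label{eq:kernel}
\omega(r)\omega(\xi)\le\max\{r,\xi\}^{-N}\le\omega(r)\max\{1,\xi^{-N}\}
\end{equation}
show that $N\Nw|h|\le\|h\|\,\omega$ and that $\Nw f_*$ is at least a
positive multiple of $\omega$.
\end{proof}

Let $d\ge0$. By a \emph{truncation} of $r^{-d}$ we mean a family of
admissible functions $k_\delta\in C^1(\mathbb R^n)$, $0<\delta\le1$, such
that
\[
D(k_\delta)\le d,\qquad k_\delta(r)\le1+r^{-d},\qquad
\lim_{\delta\to0}k_\delta(r)=r^{-d}\qquad(r>0).
\]
An example is
\begin{equation}\label{eq:truncation}
k_\delta(r)=(r^2+\delta)^{-d/2}+\delta.
\end{equation}
The critical profile is the Hardy--Sobolev extremal (see~\cite{Lieb})
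\[
V(r)=(N\kappa)^{1/(p-1)}(1+r^a)^{-N/a}.
\]
Differentiation gives $-\Delta V=r^{-d_*}V^p$, and $V\in C^1(\mathbb R^n)$
because $a>1$.

\begin{proposition}\label{prop:construction}
Let $k_\delta$ be any truncation of $r^{-d_*}$, and set
\[
U_\delta=\Nw(k_\delta V^p),\qquad Q_\delta=U_\delta/V,\qquad
c_\delta=k_\delta Q_\delta^{-p}.
\]
As $\delta\to0$, one has $Q_\delta\to1$ and $\dot Q_\delta\to0$ uniformly.
Moreover, $(c_\delta,U_\delta)\in\mathcal A_{n,p}$ for small $\delta$, and
$D(c_\delta)\le d_*+o(1)$.
\end{proposition}
\begin{proof}
Since $d_*<2$ and $Np>n$, the norm $\|(1+r^{-d_*})V^p\|$ is finite. Thus
$V=\Nw(r^{-d_*}V^p)$, and $\|k_\delta V^p-r^{-d_*}V^p\|\to0$ by dominated
convergence. Lemma~\ref{lem:quotient} gives the two uniform limits.
By construction $U_\delta\in C^2(\mathbb R^n)$,
$c_\delta\in C^1(\mathbb R^n)$, and
\begin{equation}\label{eq:defect}
-\Delta U_\delta=k_\delta V^p=c_\delta U_\delta^p,\qquad
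-\frac{\dot c_\delta}{c_\delta}
=-\frac{\dot k_\delta}{k_\delta}+p\,\frac{\dot Q_\delta}{Q_\delta}.
\end{equation}
Hence $c_\delta$ is admissible for small $\delta$, and
$D(c_\delta)\le D(k_\delta)+o(1)$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:scalar}]
Every pair has a finite ratio, so Proposition~\ref{prop:gap} gives
$D(c)>d_*$. Proposition~\ref{prop:construction}, applied to
\eqref{eq:truncation}, shows that the infimum is $d_*$. By \eqref{eq:gap},
a minimizing sequence has no subsequence with bounded ratios.
\end{proof}

\begin{remark}
The pairs constructed in~\cite{DZ} are also smooth, with nonincreasing
coefficients and fast decay. The theorem does not require this, but the
same properties are available here. By monotone convergence, $r^NU_\delta$
always has a finite positive limit. Now put $\rho=(r^2+\delta)^{1/2}$ and
$\widetilde V(r)=V(\rho)$. The quotient $\widetilde V/V\le1$ is
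nondecreasing, since
\[
-\frac{r\widetilde V'}{\widetilde V}=\frac{Nr^2\rho^{-d_*}}{1+\rho^a}
\le\frac{Nr^2r^{-d_*}}{1+r^a}=-\frac{rV'}V.
\]
So $k_\delta=(\rho^{-d_*}+\delta)(\widetilde V/V)^p$ is a truncation. For
this choice $k_\delta V^p$ is smooth on $\mathbb R^n$, and hence so are
$U_\delta$ and $c_\delta=(\rho^{-d_*}+\delta)(\widetilde V/U_\delta)^p$.
A direct computation gives
\[
\frac{\Delta U_\delta}{\Delta\widetilde V}
=\frac{1+\delta\rho^{d_*}}
{1+\delta(d_*\rho^{-2}+n\rho^{-d_*})/\kappa},
\]
which increases with $r$. As in the monotone form of l'H\^opital's rule,
$U_\delta'/\widetilde V'$ is a weighted mean of this function over $(0,r)$,
and $U_\delta/\widetilde V$ is a weighted mean of
$U_\delta'/\widetilde V'$ over $(r,\infty)$. Both therefore increase, and
$c_\delta$ decreases.
\end{remark}

\subsection{The exact order for fixed coefficient ratios}

To match \eqref{eq:gap}, we let $-\dot k/k$ stay slightly below $d_*$, so
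that the margin absorbs most of the last term in \eqref{eq:defect}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound is \eqref{eq:gap}. Fix $\sigma=N+1\in(N,\kappa)$. For
$T=1/\delta\ge1$, define
\[
\begin{gathered}
\phi(\tau)=d_*\min\bigl\{1,\ e^{\sigma|\tau|-\kappa T}+(|\tau|-T)_+\bigr\},\\
J(\tau)=\exp\int_0^\tau\phi(\eta)\,d\eta,\qquad k=r^{-d_*}J.
\end{gathered}
\]
Then $-\dot k/k=d_*-\phi$ lies in $[0,d_*]$ and vanishes for
$|\tau|\ge T+1$. Also $k=1$ at $r=1$, and $\phi\to0$ locally uniformly as
$T\to\infty$. Thus $k$ is a truncation of $r^{-d_*}$, with
$\mathcal R(k)\le e^{2d_*(T+1)}$. Let $c,U,Q$ be given by
Proposition~\ref{prop:construction}. Below, $T$ is large and the constants
depend only on $n,p$.

For $|\tau|\le T$ one has $|\log J|\le e^{\sigma|\tau|-\kappa T}\le1$, and
for $|\tau|\ge T$ one has $|\log J|\le1+d_*(|\tau|-T)$. Since
$\sigma,d_*<\kappa$, it follows that
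\[
\int|J-1|e^{-\kappa|\tau|}\le Ce^{-\kappa T}.
\]
Note that $V$ is comparable with $\omega$ and that
$r^\kappa\omega^{p+1}=e^{-\kappa|\tau|}$. The first inequality in
\eqref{eq:quotient} and the upper bound in \eqref{eq:kernel}, with $r$ and
$\xi$ interchanged, therefore give
\[
|\dot Q|\le C\,\frac{\max\{1,r^{-N}\}}{\omega(r)}
\int_{\mathbb R}|J(\eta)-1|e^{-\kappa|\eta|}\,d\eta
\le Ce^{N|\tau|-\kappa T}.
\]
By \eqref{eq:defect}, $-\dot c/c-d_*=p\dot Q/Q-\phi$. Where $\phi=d_*$ this
is negative, since $\dot Q/Q\to0$ uniformly. Elsewhere
$\phi\ge d_*e^{\sigma|\tau|-\kappa T}$, and $\sigma>N$ gives
\[
p\,\frac{\dot Q}Q-\phi
\le e^{-\kappa T}\bigl(Ce^{N|\tau|}-d_*e^{\sigma|\tau|}\bigr)
\le C'e^{-\kappa T}.
\]
Thus $D(c)\le d_*+C'e^{-\kappa T}$. Since $Q\to1$ uniformly,
$\mathcal R(c)\le2e^{2d_*(T+1)}$. For large $M$, choose $T$ so that the
last bound equals $M$.
\end{proof}

\section{The sharp threshold for weighted systems}\label{sec:system}

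We now apply Lemmas~\ref{lem:average} and~\ref{lem:quotient}, which do not
involve $p$, in the range \eqref{eq:sysrange}. The definitions give
\begin{equation}\label{eq:scaling}
pt=s+A,\qquad qs=t+B,\qquad
s+t-N=\frac{(p+1)(q+1)}{pq-1}\,\gamma_0>0.
\end{equation}
The hypotheses and conclusions of Theorem~\ref{thm:system} are unchanged
when the two equations are interchanged.

\subsection{The obstruction and the gap}

\begin{proposition}\label{prop:sysgap}
Inequality \eqref{eq:sysgap} holds for all quadruples in $\mathcal B$ with
$\mathcal R(a_0,b_0)\le M$.
\end{proposition}
\begin{proof}
By \eqref{eq:flux}, both components decrease, $r^Av^p\le Cu$ and
$r^Bu^q\le Cv$. Eliminating one component at a time gives
\begin{equation}\label{eq:decay}
u\le Cr^{-s},\qquad v\le Cr^{-t}.
\end{equation}
Since $s+t>N$, the function $r^Nuv$ decays exponentially as
$\tau\to\pm\infty$. Put
\[
E_0=r^N\dot u\dot v,\qquad E_1=r^{n+\alpha}a_0v^{p+1},\qquad
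E_2=r^{n+\beta}b_0u^{q+1}.
\]
These functions, as well as $r^N\dot uv$ and $r^Nu\dot v$, are $O(r^Nuv)$.
By \eqref{eq:system}, the derivatives of the last two are $E_0-E_1$ and
$E_0-E_2$. So the three $E_i$ have the same integral
$\mathcal E\in(0,\infty)$. Similarly, the derivative of
$E_0+E_1/(p+1)+E_2/(q+1)$ is
\begin{equation}\label{eq:syspohozaev}
-NE_0+\frac{n+\alpha+\dot a_0/a_0}{p+1}\,E_1
+\frac{n+\beta+\dot b_0/b_0}{q+1}\,E_2,
\end{equation}
which therefore has integral zero.

Let $\varepsilon=(\mathcal D(a_0,b_0)-\gamma_0)_+$, and choose
$d_1\ge D(a_0)$ and $d_2\ge D(b_0)$ with
$d_1/(p+1)+d_2/(q+1)=\gamma_0+\varepsilon$. Integration of
\eqref{eq:syspohozaev} gives
\[
\varepsilon\mathcal E
=\frac1{p+1}\int\Bigl(d_1+\frac{\dot a_0}{a_0}\Bigr)E_1
+\frac1{q+1}\int\Bigl(d_2+\frac{\dot b_0}{b_0}\Bigr)E_2,
\]
and both integrands are nonnegative. By symmetry we may assume
$d_1\ge(p+1)\gamma_0/2$. The first integrand is $\dot FG$, where
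$F=r^{d_1}a_0$ and $G=r^{n+\alpha-d_1}v^{p+1}$. Since $A=pt-s<pN$, one has
$0<n+\alpha<(p+1)N$. Hence \eqref{eq:flux} gives $|\dot G|\le\Lambda G$
with $\Lambda=(p+1)N+d_1$. By Lemma~\ref{lem:average},
\[
\varepsilon\ge\frac{\Lambda}{4(p+1)}(2M)^{-\Lambda/(2d_1)}
\ge\frac N4\,(2M)^{-1/2-N/\gamma_0}>0.\qedhere
\]
\end{proof}

\subsection{Near-critical quadruples}

The role of $V$ is taken by the critical ground state.

\begin{theorem}[{\cite[Theorem~1.4(i),(iii)]{BG}}]\label{thm:BG}
Let $n\ge3$, $p,q>0$, $pq>1$ and $\alpha',\beta'>-2$, with
$\frac{n+\alpha'}{p+1}+\frac{n+\beta'}{q+1}=N$. Then
\[
-\Delta u_*=r^{\alpha'}v_*^p,\qquad -\Delta v_*=r^{\beta'}u_*^q
\qquad(r>0)
\]
has a positive radial solution in
$C(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$. If $qN>n+\beta'$, then
$r^Nv_*(r)$ has a finite positive limit at infinity.
\end{theorem}

Both components vanish at infinity, because the derivation of
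\eqref{eq:decay} applies to any weights greater than $-2$. The component
$u_*$ may decay more slowly than $r^{-N}$. We avoid comparing anything with
its tail by solving the two linear equations one after the other.

\begin{proposition}\label{prop:sysconstruction}
There are quadruples in $\mathcal B$, defined for small $\delta>0$, with
$\mathcal D(a_0,b_0)\le\gamma_0+o(1)$ as $\delta\to0$.
\end{proposition}
\begin{proof}
\emph{The exponents.} By \eqref{eq:scaling},
\[
\begin{aligned}
pN-(n+\alpha)&=p(N-t)-(N-s),\\
qN-(n+\beta)&=q(N-s)-(N-t).
\end{aligned}
\]
As $pq>1$ and $s,t<N$, these numbers are not both nonpositive. By symmetry
assume $qN>n+\beta$. The condition $t<N$ is equivalent to
$q(pN-A)>n+\beta$. We can thus fix $\sigma$ with
\[
\frac{n+\beta}q<\sigma<\min\{N,\ pN-A\}.
\]
Since $pq>1$, one has $\gamma_0<A/(p+1)+B/(q+1)$. Choose $0<d_1<A$ and
$0<d_2<B$ with $d_1/(p+1)+d_2/(q+1)=\gamma_0$. Theorem~\ref{thm:BG}, with
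$\alpha'=\alpha-d_1$ and $\beta'=\beta-d_2$, gives a pair $(u_*,v_*)$ with
$v_*\le C\omega$.

\smallskip\noindent\emph{The two potentials.}
Let $k_{1,\delta},k_{2,\delta}$ be the truncations \eqref{eq:truncation} of
$r^{-d_1},r^{-d_2}$, and set
\[
u_\delta=\Nw(r^\alpha k_{1,\delta}v_*^p),\qquad
v_\delta=\Nw(r^\beta k_{2,\delta}u_\delta^q),\qquad
Q_\delta=v_\delta/v_*.
\]
The first source is at most $\bar f=r^\alpha(1+r^{-d_1})v_*^p$, and
$\int_0^\infty(\xi+\xi^{1+\sigma})\bar f\,d\xi<\infty$ because $d_1<A$ and
$\sigma<pN-A$. By dominated convergence,
$u_\delta\to\Nw(r^{\alpha-d_1}v_*^p)=u_*$ pointwise. Moreover,
$\max\{r,\xi\}^{-N}\le\xi^{-N}\min\{1,(\xi/r)^\sigma\}$, so
\[
u_\delta\le C\min\{1,r^{-\sigma}\}
\]
with $C$ independent of $\delta$. The second source is therefore at most
$Cr^\beta(1+r^{-d_2})\min\{1,r^{-q\sigma}\}$. This function has finite norm
$\|\cdot\|$, because $d_2<B$ and $q\sigma>n+\beta$. By dominated
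convergence again, the second source tends in that norm to
$r^{\beta-d_2}u_*^q$, whose potential is $v_*$. Lemma~\ref{lem:quotient}
gives $Q_\delta\to1$ and $\dot Q_\delta\to0$ uniformly.

Finally, $(u_\delta,v_\delta)$ solves \eqref{eq:system} with
\[
a_0=k_{1,\delta}Q_\delta^{-p},\qquad b_0=k_{2,\delta}.
\]
For small $\delta$ these coefficients are admissible, with
$D(a_0)\le d_1+o(1)$ and $D(b_0)\le d_2$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:system}]
Propositions~\ref{prop:sysgap} and~\ref{prop:sysconstruction} identify the
infimum. By \eqref{eq:sysgap} it is not attained, and a minimizing sequence
has no subsequence with bounded ratios.
\end{proof}

\end{document}
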